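\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{convent}[thm]{Convention}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the Regge theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact Riemannian domain can be approximated by polyhedra whose defect angles, weighted by the volumes of the bones, add up in the limit to half the integral of the scalar curvature. We prove this theorem, in the form given by Meyer and Toubiana, by applying the divergence theorem twice in each simplex and summing. For mesh $\rho$ the error is $O(\rho)$, and it is $O(\rho^2)$ on a closed manifold. We also give short proofs that the polyhedra exist and that their parallel translation converges along generic curves.
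\end{abstract}

\maketitle

This note has three parts. The first approximates a Riemannian metric and its parallel translation by those of a polyhedron. The second does the same for the scalar curvature. The third contains a transversality lemma, which is needed only for parallel translation.

Regge \cite{R} proposed to measure the curvature of a polyhedron by its defect angles. Cheeger, M\"uller and Schrader \cite{CMS} proved that this curvature converges to the Riemannian one. Meyer and Toubiana \cite{MT} gave a second proof, close to Regge's intuition, which estimates the holonomy around generic small squares and then averages over the squares. Here we use instead a formula of Gauss--Bonnet type, which holds up to a small error in each simplex.

\tableofcontents

\part*{Introduction}

\begin{convent}
Let $(M,g)$ be a smooth Riemannian manifold without boundary, of dimension $n\geq2$, with distance $d$. Let $D\subset M$ be a compact connected $n$-dimensional submanifold, with possibly empty boundary. Fix a compact neighbourhood $W$ of $D$.

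A \emph{polyhedron} $(K,g_0)$ is a finite simplicial complex, homeomorphic to a compact connected $n$-manifold with boundary, whose simplices carry Euclidean metrics that agree on common faces. A \emph{facet} is an $(n-1)$-simplex. A \emph{bone} is an $(n-2)$-simplex $\xi$ not contained in $\partial K$. We write $|\xi|$ for its $g_0$-volume, equal to $1$ if $n=2$. Its \emph{defect angle} is
\[
\alpha_\xi=2\pi-\sum_{\sigma\supset\xi}\theta^0_{\sigma,\xi},
\]
where $\theta^0_{\sigma,\xi}$ is the dihedral angle of the $n$-simplex $\sigma$ along $\xi$.
\end{convent}

\begin{defn}\label{def}
A \emph{barycentric approximation} of $D$, of \emph{mesh} $\rho$ and \emph{fullness} $\kappa>0$, is a polyhedron $(K,g_0)$ together with a topological embedding $T:K\to W$ whose image contains $D$ in its interior. For every $n$-simplex $\sigma$, with vertices $s_0,\dots,s_n$, we require:
\begin{itemize}
\item[(a)] the edge $s_is_j$ has length $d(Ts_i,Ts_j)\leq\rho$, and $\vol_{g_0}\sigma\geq\kappa\rho^n$;
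\item[(b)] for $\lambda_i\geq0$ of sum $1$, the point $T(\sum\lambda_is_i)$ minimises $\sum\lambda_i\,d^2(Ts_i,\cdot)$.
\end{itemize}
\end{defn}

The approximations considered in \cite{MT} are of this kind, with a fixed $\kappa$, once their $\rho$ is doubled (see Assumption 0.5 and Section 6 there). Below, the positive constants $c,C$ and those implied by $O(\cdot)$ depend only on $M,g,D,W,\kappa$, unless stated otherwise. The mesh is always assumed small in terms of the same data.

The first theorem corresponds to \cite[Theorem 6.6]{MT}. In it, $\mathcal T$ is a manifold of parameters, of dimension $q\geq0$. We denote by $\mathcal U$ the set of those $f\in C^\infty(\mathcal T\times M,\R^{n-1})$ for which $0$ is a regular value of every $f_\vartheta=f(\vartheta,\cdot)$. It carries the Whitney topology.

\begin{thm}\label{approx}
For some $\kappa>0$, barycentric approximations of $D$ of fullness $\kappa$ exist for all small $\rho$. For any given $\kappa$, all barycentric approximations of small mesh have the following properties.
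\begin{itemize}
\item[(i)] On each $n$-simplex $\sigma$, the map $T$ is a smooth embedding and $|T^*g-g_0|\leq C\rho^2g_0$.
\item[(ii)] One has $\vol_gT(\sigma)\geq c\rho^n$. For $p\in T(\sigma)$, the linear simplex with vertices $\exp_p^{-1}(Ts_i)$ has diameter at most $C\rho$ and contains a ball of radius $c\rho$ about its centroid.
\item[(iii)] There are an open dense set $\mathcal V\subset\mathcal U$ and a constant $C_q$ as follows. Let $f\in\mathcal V$, let $\Theta\subset\mathcal T$ be compact, and let $\rho\leq\rho_0(f,\Theta)$. If $\vartheta\in\Theta$ and $\gamma$ is a regular curve in $D\cap f_\vartheta^{-1}(0)$ avoiding the image of the $(n-2)$-skeleton, then the parallel translations satisfy
\[
\big\|\mathcal P^g_\gamma-dT\circ\mathcal P^{g_0}_{T^{-1}\gamma}\circ dT^{-1}\big\|
\leq C_q\,\rho\,(\length\gamma+\rho).
\]
\end{itemize}
\end{thm}

\begin{rem}
In \cite{MT} the last bound is written $C\rho\length\gamma$ and is proved for $\length\gamma\geq4\rho$, where the two forms are equivalent. For shorter curves the extra term accounts for the jump of $dT$ across a facet. If an end of $\gamma$ lies on a facet, $dT$ may be taken there from either side.
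\end{rem}

The main theorem is \cite[Theorem 11.2]{MT}, with the value of the constant and a rate of convergence added.

\begin{thm}[The Regge theorem]\label{regge}
Every barycentric approximation of $D$ of fullness $\kappa$ and small mesh $\rho$ satisfies
\[
\Big|\sum_{T(\xi)\subset D}\alpha_\xi\,|\xi|-\frac12\int_D\scal_g\Big|\leq C\rho .
\]
If $\partial D$ is empty, the right-hand side can be replaced by $C\rho^2$.
\end{thm}

Here is the reason. Magnified to unit size, a barycentric simplex is Euclidean up to $O(\rho^2)$ in $C^2$ (Section \ref{s1}). Its scalar curvature, the mean curvature of its facets and the changes in its dihedral angles are therefore linear in $g-g_0$, up to $O(\rho^4)$. The divergence theorem gives a relation between the three linear terms (Section \ref{s4}). When these relations are added, the mean curvatures cancel in pairs and the changes of angle combine into the defect angles (Section \ref{s5}). These three sections are the whole proof of Theorem \ref{regge}. Section \ref{s2} constructs the polyhedra. Sections \ref{s3} and \ref{s6} prove Theorem \ref{approx}(iii), which Theorem \ref{regge} does not use.

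\medskip
\noindent\emph{Nota Bene.} The ingredients have earlier sources. Barycentric simplices rest on the Riemannian centre of mass \cite{K}. Their distortion is estimated in \cite{DVW}, \cite{DGW} and \cite{MT}, and we take from \cite{MT} the idea of doing this by magnification. The relation of Section \ref{s4} is the first variation, at a flat metric, of the Hilbert action with boundary and corner terms \cite{HS,H}. The same computation was made by Miao and Piubello \cite[Sections 2, 3]{MP} for large polyhedra in asymptotically flat manifolds. Gawlik and Neunteufel \cite{GN} made it at an arbitrary metric, and their work is the closest to ours. They deduce convergence for piecewise polynomial metrics, but for $n\geq3$ their estimate excludes piecewise flat ones. Our contribution is to apply the relation in barycentric coordinates, where $g-g_0$ is of second order and the remainders can be summed. Section \ref{s3} follows the plan of \cite{MT}, which is to bound the number of crossings through an order of contact. Rolle's theorem replaces the theory of textures \cite{CM} used there.

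We do not reprove the convergence of the ``curvings'' of squares \cite[Section 10]{MT}, through which \cite{MT} reaches the Regge theorem. We also do not recover the generality of \cite{CMS}, which treats all Lipschitz--Killing curvatures. For the scalar curvature and $n\geq3$, the rate obtained in \cite{CMS} is $O(\rho^{1/2})$; see \cite[Section 1]{GN}.

\part{The metric and its parallel translation}

\section{A barycentric simplex, magnified}\label{s1}

Let $e:\R^n\to T_pM$ be an orthonormal frame at $p\in W$. In the normal coordinates $x\mapsto\exp_p(ex)$, put $L(x,y)=\exp_x^{-1}y$. This is a smooth function of $(e,x,y)$ for small $x,y$. Since $g_{ij}(x)=\delta_{ij}+O(|x|^2)$, the Christoffel symbols vanish at $0$, and so $\exp_xv=x+v+O(|(x,v)|^3)$. Hence
\begin{gather*}
L(x,y)=y-x+O(|(x,y)|^3),\\
d^2(x,y)=g_x(L,L)=|x-y|^2+O(|(x,y)|^4).
\end{gather*}

Write $O_*(\rho^2)$ for a function which is $O(\rho^2)$ together with its derivatives of each fixed order. In the magnified chart $\varphi(x)=\exp_p(\rho ex)$, $|x|\leq5$, Taylor's formula gives
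\begin{equation}\label{mag}
\rho^{-2}\varphi^*g=\delta+O_*(\rho^2),\quad
\rho^{-2}d^2(\varphi x,\varphi y)=|x-y|^2+O_*(\rho^2).
\end{equation}

\begin{lem}\label{simplex}
Let $p_i=\varphi(w_i)$ with $|w_i|\leq2$, for $i=0,\dots,n$, and let $\Delta$ be the convex hull of the $w_i$. Assume either that $\vol\Delta\geq\kappa$, or that there is a Euclidean simplex $\sigma$ with edge lengths $d(p_i,p_j)$ and volume at least $\kappa\rho^n$.
\begin{enumerate}
\item In both cases a Euclidean simplex $\sigma$ with these edge lengths exists. The simplices $\Delta$ and $\sigma/\rho$ have volume at least $\kappa/2$, and the affine map matching their vertices is an isometry up to $O(\rho^2)$.
\item For $\lambda_i\geq0$ of sum $1$, the function $\sum\lambda_id^2(p_i,\cdot)$ has a unique minimum point $B(\lambda)$ on $M$. The map $\psi:\sum\lambda_iw_i\mapsto\varphi^{-1}B(\lambda)$ is smooth on $\Delta$, and $\psi=\mathrm{Id}+O_*(\rho^2)$.
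\item Viewed as a map on $\sigma/\rho$, the map $B$ is a smooth embedding. In Euclidean coordinates, $\rho^{-2}B^*g=\delta+O_*(\rho^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d_{ij}=d(p_i,p_j)/\rho$. The simplex $\sigma/\rho$ exists exactly when the matrix $\frac12(d_{0i}^2+d_{0j}^2-d_{ij}^2)$, $1\leq i,j\leq n$, is positive definite, and this is then its Gram matrix. By \eqref{mag} it differs by $O(\rho^2)$ from the Gram matrix of the $w_i-w_0$. Both matrices are bounded. By assumption one of them is positive definite with determinant at least $(n!\,\kappa)^2$, so its eigenvalues are at least $c$. This proves (1).

The function in (2) is at most $4\rho^2$ at $p$, and it exceeds $4\rho^2$ outside the closed ball of radius $4\rho$ about $p$. In the chart $\varphi$, after division by $\rho^2$, it reads
\[
|x-u|^2+(\text{a term independent of }x)+O_*(\rho^2),\qquad u=\sum\lambda_iw_i .
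\]
By (1), $\lambda$ is an affine function of $u$ with bounded coefficients, so the remainder is $O_*(\rho^2)$ in $(x,u)$. The function is thus strictly convex on $|x|\leq5$. Its minimum point is unique and interior, and it solves an equation $x=u+O_*(\rho^2)$. The implicit function theorem gives (2).

Finally, $\psi$ is an embedding because it is $C^1$-close to the identity on a convex set. By \eqref{mag} it pulls $\rho^{-2}\varphi^*g$ back to $\delta+O_*(\rho^2)$. With (1), this gives (3).
\end{proof}

Apply the lemma to a simplex of a barycentric approximation. Taking $p=Ts_0$ gives Theorem \ref{approx}(i). Any $p\in T(\sigma)$ is then within $2\rho$ of the vertices, so (1) applies at $p$ and gives (ii). We record two consequences.

\begin{fact}\label{count}
There are $O(\rho^{-n})$ sets $T(\sigma)$, with $\sigma$ an $n$-simplex. Among them $O(\rho^{1-n})$ meet $\partial D$, and $O(1)$ meet any given ball of radius $\rho$.
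\end{fact}

\begin{proof}
These sets have disjoint interiors, diameter at most $2\rho$ and volume at least $c\rho^n$. The $2\rho$-neighbourhood of $\partial D$ has volume $O(\rho)$.
\end{proof}

\begin{fact}\label{tile}
At a point of $D$, the images of two $n$-simplices with a common facet lie on opposite sides of its image. At a point of $D$ interior to the image of a bone, the $g$-dihedral angles of the sets $T(\sigma)$ add up to $2\pi$.
\end{fact}

\begin{proof}
The smooth simplices $T(\sigma)$ containing the point cover a neighbourhood of it and have disjoint interiors. Hence their tangent cones cover the tangent space and have disjoint interiors.
\end{proof}

\section{From a smooth triangulation to a barycentric one}\label{s2}

We use three classical results on triangulations.
\begin{itemize}
\item A compact smooth manifold with boundary has a smooth triangulation $T_0$, defined on a finite linear complex $K_0$ \cite[Theorem 10.6]{Mu}.
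\item Embed the manifold in some $\R^N$. There is $\varepsilon>0$ such that a continuous map $K_0\to\R^N$ is an embedding as soon as it is smooth and $\varepsilon$-close to $T_0$ in $C^1$ on each simplex of some subdivision \cite[Theorem 8.8]{Mu}.
\item For each integer $E\geq1$, the complex $K_0$ has a subdivision $K_E$ whose $n$-simplices, dilated by $E$, are congruent to members of a finite list independent of $E$ \cite{Fr,EG}.
\end{itemize}

\begin{proof}[Proof of the existence statement in Theorem \ref{approx}]
Add a thin collar to $D$ to get a domain $D'$ in the interior of $W$. Take a smooth triangulation $T_0:K_0\to D'$. Put $K=K_E$ with $E=\lceil b/\rho\rceil$, where the constant $b$ is so large that the images of the edges have length at most $\rho$. In this proof the constants also depend on $T_0$ and $b$.

Let $\sigma$ be an $n$-simplex of $K$ with vertices $s_i$. Put $p_i=T_0s_i$, and centre the chart $\varphi$ at $p_0$. The linear map $\Lambda=e^{-1}\circ dT_0(s_0)$, computed in $\sigma$, is bounded and has a bounded inverse. By Taylor's formula,
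\begin{equation}\label{taylor}
\varphi^{-1}T_0(s_0+\rho y)=\Lambda y+O(\rho)\quad\text{in $C^1$ on }(\sigma-s_0)/\rho .
\end{equation}
So the points $w_i=\varphi^{-1}p_i$ span a simplex of volume at least $2\kappa$, for some $\kappa>0$ independent of $\sigma$ and $\rho$. By Lemma \ref{simplex}, condition (a) of Definition \ref{def} defines a metric $g_0$ on $\sigma$, and condition (b) defines a map $T$ on $\sigma$ with $Ts_i=p_i$. On a face, both depend only on the vertices of that face. They are therefore defined on all of $K$.

By Lemma \ref{simplex}(2), the map $y\mapsto\varphi^{-1}T(s_0+\rho y)$ is $O(\rho^2)$-close in $C^1$ to the affine map sending $(s_i-s_0)/\rho$ to $w_i$. That affine map is $\Lambda+O(\rho)$, so \eqref{taylor} also holds for $T$. Hence $T$ and $T_0$ differ by $O(\rho^2)$, and their differentials differ by $O(\rho)$. For small $\rho$ it follows that $T$ is an embedding into $W$.

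It remains to see that $T$ covers $D$. The set $T(\partial K)$ is close to $\partial D'$, so it misses $D$. Thus $D\cap T(K)=D\cap T(K\setminus\partial K)$. This set is closed, and it is open in $D$ by invariance of domain. For small $\rho$ it contains $T(T_0^{-1}x)$, where $x$ is a fixed interior point of $D$. As $D$ is connected, it lies in the open set $T(K\setminus\partial K)$.
\end{proof}

\section{How often a curve meets the facets}\label{s3}

\begin{defn}
Put $m=n+q+1$. A regular curve $\gamma$ is \emph{twisted} at $p=\gamma(t)$ if the derivatives of orders $1,\dots,m$ of $\exp_p^{-1}\circ\gamma$ at $t$ span $T_pM$. This does not depend on the parametrisation. Let $\mathcal V$ be the set of $f\in\mathcal U$ such that every curve $f_\vartheta^{-1}(0)$ is twisted at each of its points.
\end{defn}

By Lemma \ref{generic} below, $\mathcal V$ is open and dense in $\mathcal U$.

\begin{lem}\label{rolle}
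Let $f\in\mathcal V$ and let $\Theta\subset\mathcal T$ be compact. For $\rho\leq\rho_0(f,\Theta)$ and $\vartheta\in\Theta$, a regular arc of length at most $\rho$ in $D\cap f_\vartheta^{-1}(0)$ meets the image of a given facet at most $m$ times.
\end{lem}

\begin{proof}
Suppose there is a sequence of counterexamples with $\rho\to0$. In each of them, take normal coordinates centred at the image of one vertex of the facet. Write $\rho w_2,\dots,\rho w_n$ for the images of the other vertices. By Lemma \ref{simplex}(1), the $w_i$ are bounded and uniformly linearly independent.

The gradient of $d^2(y,\cdot)$ at $x$ is $-2L(x,y)$. So at a point $x$ of the image of the facet, condition (b) makes the $n$ vectors $L(x,0)$, $L(x,\rho w_i)$ linearly dependent. Hence $x$ is a zero of
\[
F_\rho(x)=\det\Big(L(x,0),\tfrac{L(x,\rho w_2)-L(x,0)}{\rho},\dots,\tfrac{L(x,\rho w_n)-L(x,0)}{\rho}\Big).
\]
Pass to a subsequence along which $\vartheta$, the frame $e$ and the $w_i$ converge, and use the same letters for the limits. Put $A(x)=\partial_yL(x,0)$, so that $A(0)=\mathrm{Id}$. Lines through the origin are geodesics, so $L(x,tx)=(t-1)x$. This gives $L(x,0)=-x$ and $A(x)x=x$. Therefore $F_\rho$ converges in $C^m$, on a fixed ball, to
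\[
F(x)=-\det A(x)\cdot\ell(x),\qquad \ell(x)=\det(x,w_2,\dots,w_n),
\]
where the linear form $\ell$ is not zero.

Parametrise the arcs by arc length, starting at time $0$, and extend them along their level curves to a fixed interval about $0$. By the implicit function theorem, a subsequence converges in $C^m$ to a regular parametrisation $\gamma$ of the limit curve $f_\vartheta^{-1}(0)$, with $\gamma(0)$ at the origin. Along each arc, $F_\rho$ has $m+1$ zeros at times in $[0,\rho]$. By Rolle's theorem, the derivatives of orders $0,\dots,m$ of $F\circ\gamma$ vanish at $0$. The same is then true of $\ell\circ\gamma$, so $\gamma$ is not twisted at $\gamma(0)$. This contradicts $f\in\mathcal V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}{\rm(iii)}]
Cut $\gamma$ into at most $1+\length\gamma/\rho$ arcs of length at most $\rho$. By Fact \ref{count} and Lemma \ref{rolle}, the curve meets the images of the facets $J\leq Cm(1+\length\gamma/\rho)$ times.

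Let $X$ be a $g_0$-parallel unit field along $T^{-1}\gamma$, and put $Y=dT(X)$. Inside a simplex, $X$ is constant in Euclidean coordinates. In these coordinates the Christoffel symbols of $T^*g$ are $O(\rho)$, by Lemma \ref{simplex}(3). Hence $|\nabla_{\gamma'}Y|\leq C\rho|\gamma'|$.

At a crossing, unfold the two adjacent simplices into $\R^n$. The two values of $dT$ agree on the common facet. By (i) and Fact \ref{tile}, both send a unit normal of the facet to within $O(\rho^2)$ of the same $g$-unit normal of its image. So $Y$ jumps by $O(\rho^2)$.

The final value of $Y$ thus differs from the $g$-parallel translate of its initial value by at most $C(\rho\length\gamma+\rho^2J)$. This is the required bound.
\end{proof}

\part{The curvature}

\section{The curvatures of an almost Euclidean simplex}\label{s4}

Let $\sigma\subset\R^n$ be a simplex of diameter at most $1$ and volume at least $\kappa$. Let $G=\delta+h$ be a metric on $\sigma$ with $\|h\|_{C^2}\leq\varepsilon$, where $\varepsilon$ is small. On a facet $\eta$, let $H$ be the $G$-mean curvature, that is, the divergence of the outward unit normal. Along an $(n-2)$-face $\xi$, let $\theta$ and $\theta^0$ be the dihedral angles for $G$ and for $\delta$.

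\begin{lem}\label{balance}
The functions $\scal_G$, $H$ and $\theta-\theta^0$ are $O(\varepsilon)$, and
\[
\frac12\int_\sigma\scal_G+\sum_\eta\int_\eta H=\sum_\xi\int_\xi(\theta-\theta^0)+O(\varepsilon^2).
\]
Each integral may be taken with respect to either $G$ or $\delta$.
\end{lem}

\begin{proof}
We write $\approx$ for equality up to $O(\varepsilon^2)$. The bounds $O(\varepsilon)$ follow from the three expansions below. The volume elements of $G$ and $\delta$ agree up to $O(\varepsilon)$, so we may use the Euclidean ones throughout.

\emph{The interior.} We have $\Gamma_{ij}^k\approx\frac12(\partial_ih_{jk}+\partial_jh_{ik}-\partial_kh_{ij})$, and likewise for the first derivatives. Hence
\[
\scal_G\approx\sum_{i,j}(\partial_i\partial_jh_{ij}-\partial_i\partial_ih_{jj})=\dv U,
\qquad U_i=\sum_j(\partial_jh_{ij}-\partial_ih_{jj}).
\]

\emph{A facet.} Let $\nu$ be the Euclidean outward unit normal of $\eta$. Choose orthonormal coordinates with $\nu=\partial_n$. Then
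\begin{gather*}
2H\approx-2\sum_{a<n}\Gamma_{aa}^n\approx\sum_{a<n}(\partial_nh_{aa}-2\partial_ah_{an}),\\
U\cdot\nu=\sum_{a<n}(\partial_ah_{an}-\partial_nh_{aa}).
\end{gather*}
So $U\cdot\nu+2H\approx-\sum_{a<n}\partial_ah_{an}$, which is a divergence on $\eta$. Let $\mu$ be the outward unit normal of $\partial\eta$ in $\eta$. The divergence theorem, applied in $\sigma$ and then in each facet, gives
\begin{equation}\label{twice}
\int_\sigma\scal_G+2\sum_\eta\int_\eta H\approx-\sum_\eta\int_{\partial\eta}h(\nu,\mu).
\end{equation}

\emph{An $(n-2)$-face.} Let $\xi=\eta\cap\eta'$, and let $\nu',\mu'$ be the vectors attached to $\eta'$. Then $\cos\theta^0=-\nu\cdot\nu'$, and orthogonal projection onto the two facets gives
\[
\nu'+\cos\theta^0\,\nu=\sin\theta^0\,\mu,\qquad \nu+\cos\theta^0\,\nu'=\sin\theta^0\,\mu'.
\]
Regard $\nu,\nu'$ as covectors. Since $G^{-1}\approx\delta-h$,
\begin{align*}
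\cos\theta&=\frac{-G^{-1}(\nu,\nu')}{\sqrt{G^{-1}(\nu,\nu)\,G^{-1}(\nu',\nu')}}\\
&\approx\cos\theta^0+h(\nu,\nu')+\tfrac12\cos\theta^0\,\big(h(\nu,\nu)+h(\nu',\nu')\big)\\
&=\cos\theta^0+\tfrac12\sin\theta^0\,\big(h(\nu,\mu)+h(\nu',\mu')\big).
\end{align*}
The altitudes of $\sigma$ are at least $c$ and its diameter is at most $1$, so $\sin\theta^0\geq c$. Therefore
\[
2(\theta-\theta^0)\approx-h(\nu,\mu)-h(\nu',\mu').
\]
Each $\xi$ lies in exactly two facets of $\sigma$. So the right-hand side of \eqref{twice} is $\approx2\sum_\xi\int_\xi(\theta-\theta^0)$.
\end{proof}

\section{Adding up the simplices}\label{s5}

\begin{proof}[Proof of Theorem \ref{regge}]
For an $n$-simplex $\sigma$ of $K$, a facet $\eta\subset\sigma$ and an $(n-2)$-face $\xi\subset\sigma$, put
\[
S_\sigma=\frac12\int_{T(\sigma)}\scal_g,\quad
H_{\sigma,\eta}=\int_{T(\eta)}H,\quad
a_{\sigma,\xi}=\int_\xi(\theta_{\sigma,\xi}-\theta^0_{\sigma,\xi}).
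\]
Here $H$ and $\theta_{\sigma,\xi}$ are the mean curvature and the dihedral angle of $T(\sigma)$ in $(M,g)$. The first two integrals use $g$ and the third uses $g_0$.

By Lemma \ref{simplex}(3), Lemma \ref{balance} applies to $\sigma/\rho$ with $\varepsilon=C\rho^2$. Returning to the true size multiplies every term by $\rho^{n-2}$. So all three quantities are $O(\rho^n)$, and
\begin{equation}\label{one}
S_\sigma+\sum_\eta H_{\sigma,\eta}=\sum_\xi a_{\sigma,\xi}+O(\rho^{n+2}).
\end{equation}

Let $\mathcal I$ be the set of $n$-simplices whose image lies in $D\setminus\partial D$. Let $\mathcal B$ be the set of those whose image meets $\partial D$, and put $\beta=\rho^n\,\#\mathcal B$. Every $n$-simplex whose image meets $D$ belongs to $\mathcal I\cup\mathcal B$. We add the relations \eqref{one} over $\sigma\in\mathcal I$ and examine the three sums.

The part of $D$ not covered by $\mathcal I$ is covered by $\mathcal B$. Hence
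\[
\sum_{\sigma\in\mathcal I}S_\sigma=\frac12\int_D\scal_g+O(\beta).
\]

A facet $\eta$ of $\sigma\in\mathcal I$ belongs to exactly one other $n$-simplex $\sigma'$, and $\sigma'\in\mathcal I\cup\mathcal B$. By Fact \ref{tile}, the outward normals of $T(\sigma)$ and $T(\sigma')$ along $T(\eta)$ are opposite. So $H_{\sigma,\eta}+H_{\sigma',\eta}=0$. Only facets of simplices of $\mathcal B$ survive the cancellation, and
\[
\sum_{\sigma\in\mathcal I}\sum_\eta H_{\sigma,\eta}=O(\beta).
\]

If $T(\xi)\subset D$, then $\xi$ is a bone, and $\sum_{\sigma\supset\xi}\theta_{\sigma,\xi}=2\pi$ by Fact \ref{tile}. Thus $\sum_{\sigma\supset\xi}a_{\sigma,\xi}=\alpha_\xi|\xi|$. The pairs $\sigma\supset\xi$ with $T(\xi)\subset D$ include all the pairs with $\sigma\in\mathcal I$, and the others have $\sigma\in\mathcal B$. Hence
\[
\sum_{\sigma\in\mathcal I}\sum_\xi a_{\sigma,\xi}=\sum_{T(\xi)\subset D}\alpha_\xi|\xi|+O(\beta).
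\]

Altogether,
\[
\sum_{T(\xi)\subset D}\alpha_\xi|\xi|-\frac12\int_D\scal_g=O\big(\rho^{n+2}\,\#\mathcal I+\beta\big).
\]
By Fact \ref{count}, $\rho^{n+2}\,\#\mathcal I=O(\rho^2)$ and $\beta=O(\rho)$. If $\partial D$ is empty, then $\beta=0$.
\end{proof}

\part{A fact from singularity theory}

\section{Generic curves are twisted}\label{s6}

We use Thom's transversality theorem \cite[Chapter II, Theorem 4.9]{GG}. It states that the maps whose $m$-jet is transversal to a given submanifold of the jet space form a residual set in the Whitney topology. Residual sets are dense in this topology.

\begin{lem}\label{generic}
The sets $\mathcal U$ and $\mathcal V$ are open, and $\mathcal V$ is dense in $\mathcal U$.
\end{lem}

\begin{proof}
Consider the $m$-jets of maps $\mathcal T\times M\to\R^{n-1}$ with value $0$. Let $Z$ be the set of those for which $df_\vartheta$ is not onto. Let $\Sigma$ be the set of those for which $df_\vartheta$ is onto and $f_\vartheta^{-1}(0)$ is not twisted at the source point. Both $Z$ and $Z\cup\Sigma$ are closed in the jet space. The sets $\mathcal U$ and $\mathcal V$ consist of the maps whose jets avoid $Z$ and $Z\cup\Sigma$ respectively, so they are open.

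Since $m>n+q=\dim(\mathcal T\times M)$, a jet extension which is transversal to a submanifold of codimension at least $m$ avoids it. For density it is therefore enough to cover $\Sigma$ by countably many such submanifolds.

Using a local orthonormal frame field, write each jet in normal coordinates $(t,y)\in\R\times\R^{n-1}$ centred at its own source point. Working locally and permuting the frame, we may assume that $\partial f/\partial y$ is invertible. The zero curve is then a graph $y=u(t)$. It is twisted exactly when the $(n-1)\times(m-1)$ matrix
\[
\big(u''(0),\dots,u^{(m)}(0)\big)
\]
has rank $n-1$.

This matrix is a submersive function of the jet with value $0$. Indeed, for any polynomial map $P(t)=O(t^2)$, replacing $f(\vartheta,t,y)$ by $f(\vartheta,t,y-P(t))$ replaces $u$ by $u+P$. The matrices of rank less than $n-1$ form a finite union of submanifolds of codimension at least $m-n+1$. The condition $f=0$ adds $n-1$ to the codimension, which brings it to at least $m$.
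\end{proof}

\end{document}
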